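# Coupled Bose condensates as universal simulators of scalar field cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that linearly coupled Bose condensates can reproduce, at the mean-field level, any relativistic scalar field theory with a compact field space. The number of fields, their potential and the field-space metric are all arbitrary, and the accuracy can be made as high as desired. The components are identical and interact only with themselves. The theory is selected by a single Hermitian coupling matrix, with no periodic drive. For one field, every potential with $d$ harmonics is obtained from $O(\sqrt d)$ components, which is the best possible order. We prove that the condensate follows the full nonlinear field equations, in any spatially flat expanding universe and in one, two or three dimensions, with an error of sharp order. False vacua built in this way are dynamically stable at every wavenumber.

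## I. Introduction

An analog simulator is useful to cosmology to the extent that one can choose the theory it runs. Models of inflation and vacuum decay are usually written as

$$
\mathcal L=-\tfrac12 G_{AB}(\varphi)\,\partial_\mu\varphi^A\partial^\mu\varphi^B-V(\varphi), \tag{1.1}
$$

where the fields take values in a manifold $X$ with metric $G$. Their predictions depend on the shape of $V$ and on the curvature of $G$. Which of these models can be built from ultra-cold atoms?

Opanchuk, Polkinghorne, Fialko, Brand and Drummond [1] proposed using the relative phase of two coupled condensates. This gives one field with $V\propto-\cos\varphi$, and it has now been realized in two dimensions [2]. Fialko *et al.* [3] modulated the coupling to add a term $\sin^2\varphi$, which creates a false vacuum. Their scheme has been extended to asymmetric mixtures [4], but the modulation makes short wavelengths unstable [5]. Billam, Brown and Moss [6] obtained the same form of potential without modulation, in a spin-1 gas. These proposals each give a particular family of potentials, through a formal long-wavelength expansion. On other platforms, general one-field potentials have been proposed for large-spin lattices, with a separate term for each harmonic [7], and for single Josephson elements [8].

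Here we show that the mechanism of Ref. [1] becomes universal when more components are allowed. Strong linear couplings confine the phases to a manifold, and weak ones put a potential on it. We prove that both can be prescribed, together with the metric, and that the dynamics converges to that of Eq. (1.1).

Several ingredients have a history. A linear relation among complex numbers of unit modulus describes a closed chain of bars, and we multiply angles with Kempe's crossed parallelogram [9]. Kapovich and Millson [10] proved that planar linkages realize every compact manifold topologically. We also need control of the metric and the potential, and a configuration space that is nowhere degenerate. Tao [11] used Nash embedding to prove universality for wave systems with a freely chosen nonlinearity; our nonlinearity is fixed. Shatah and Zeng [12] derived wave maps from smooth Schrödinger flows confined near a Lagrangian submanifold (see also [13]). Our vacuum manifolds are in general only isotropic, so there are additional fast modes, and we allow all finite-energy data. We use the modulated energy method [14], with corrections for those modes.

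Section II introduces the model. Section III describes its vacua and their stability. Section IV constructs the couplings, and Section V proves the relativistic limit. Section VI summarizes the results and their limitations.

## II. Coupled Bose fields

Consider $N$ condensates with equal masses and self-interactions, and no cross-interaction. We use the healing units of Ref. [1] and normalize each field to unit density. The Gross–Pitaevskii equations are

$$
i\partial_\tau\psi_j=-\tfrac12\nabla_\zeta^2\psi_j+g\,(|\psi_j|^2-1)\psi_j+(h\psi)_j . \tag{2.1}
$$

The Hermitian matrix $h$ contains the Rabi or tunnel couplings and the detunings. We take

$$
h=h_0+\varepsilon^2\kappa\,h_1,\qquad h_0\ge0,\qquad 0<\varepsilon\le1 .
$$

The scalars $g>0$ and $\kappa>0$ are constant for a static universe. They vary slowly for an expanding one.

Introduce the slow variables $t=\varepsilon\tau$ and $x=\varepsilon\zeta$, with $x$ in a fixed periodic cube of dimension $D$. Products and complex conjugates of vectors are taken componentwise. We write $|\cdot|$ for the Euclidean norm and $\langle a,b\rangle=\operatorname{Re}a^\dagger b$. Define

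$$
p=\frac{\bar\psi\psi-1}{\varepsilon},\qquad \sigma=\frac{h_0\psi}{\varepsilon},\qquad K=\nabla_x^2-2\kappa h_1 .
$$

With a dot for $\partial_t$, Eq. (2.1) becomes

$$
\dot\psi=-igp\psi-i\sigma+\frac{i\varepsilon}{2}K\psi,\qquad
\dot p=\operatorname{Im}\Big[\bar\psi\Big(\frac{2\sigma}{\varepsilon}-K\psi\Big)\Big]. \tag{2.2}
$$

For a real vector $\alpha$ we shall often use the identity

$$
\langle\alpha,\operatorname{Im}(\bar\psi z)\rangle=\langle i\alpha\psi,z\rangle . \tag{2.3}
$$

## III. Vacuum manifolds

### A. Field space and potential

At $\varepsilon=0$ the energy density of a uniform state is

$$
W(\psi)=\tfrac g2|\bar\psi\psi-1|^2+\psi^\dagger h_0\psi .
$$

Let $L=\ker h_0$, and let $\mathbb T^N$ be the torus of vectors $m_j=e^{i\phi_j}$. The zeros of $W$ form the set $M=L\cap\mathbb T^N$. For $m\in M$, the phase variations that respect the linear constraints form the space

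$$
\mathcal T_m=\{\alpha\in\mathbb R^N:\ \alpha m\in L\}.
$$

We call $h_0$ **regular** if $M$ is a nonempty manifold with tangent space $\{i\alpha m:\alpha\in\mathcal T_m\}$ at every point.

Removing the overall phase gives the field space $Y=M/U(1)$. It carries the metric and potential

$$
G_h=\sum_j\Big(d\phi_j-\frac1N\sum_k d\phi_k\Big)^2,\qquad V_h=m^\dagger h_1m . \tag{3.1}
$$

The form $\sum_k d\phi_k$ is closed, so $M$ is locally the Riemannian product of $Y$ and a line.

### B. Linearized solutions

The Hessian of $W$ at $m\in M$ is $Hz=4g\operatorname{Re}(\bar mz)\,m+2h_0z$. For regular $h_0$, its kernel is exactly the tangent space of $M$. A standing wave of wavenumber $k$ obeys $2i\partial_\tau z=(k^2+H)z$.

For each $\alpha\in\mathcal T_m$, the complex line through $\alpha m$ is invariant, with frequency

$$
\Omega^2=\tfrac14k^2(k^2+4g).
$$

This does not depend on $\alpha$ or $m$. All the light fields therefore share one speed of light, $\sqrt g$, without any tuning. On the orthogonal complement of these lines $H$ is positive, so the other modes are gapped.

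**Proposition 1.** *Let $h_0$ be regular, let $g$ and $\kappa$ be constant, and let $m_*$ represent a nondegenerate local minimum of $V_h$. For small $\varepsilon$ there is a uniform stationary solution $\psi_*=m_*+O(\varepsilon^2)$. Its Bogoliubov frequencies are real at every wavenumber. For $D\le3$ it is nonlinearly stable in $H^1$ for all time, up to an overall phase.*

*Proof.* Put $W_\varepsilon=W+\varepsilon^2\kappa\,\psi^\dagger h_1\psi$. By the implicit function theorem, $W_\varepsilon$ has a nondegenerate minimum on each small disc normal to $M$, at distance $O(\varepsilon^2)$ from $M$. The minimum value is $\varepsilon^2\kappa V_h+O(\varepsilon^4)$, with the same estimate for its derivatives along $M$. Hence $W_\varepsilon$ has a local minimum $\psi_*$ whose Hessian $H_*\ge0$ has kernel $\mathbb R\,i\psi_*$.

For $k\ne0$, the linearized equation conserves the positive definite form $\langle z,(k^2+H_*)z\rangle$, so its frequencies are real. The case $k=0$ follows by continuity.

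For $D\le3$, the conserved energy is a $C^2$ function on $H^1$. Its Hessian at $\psi_*$ is coercive transverse to the phase orbit, so it is a Lyapunov function. ∎

A false vacuum of this kind has no analog of the instability found in Ref. [5].

## IV. Designing the couplings

### A. Rigid lists

We design $h_0$ by first writing down the desired vacua. A *list* is a smooth embedding $u=(u_1,\dots,u_N)$ of a compact manifold $Z$ in $\mathbb T^N$, with $u_1=1$. Let $L$ be the complex span of $u(Z)$. Equivalently, $L$ consists of the vectors that obey every constant-coefficient linear relation among the functions $u_j$. Take $h_0$ to be the orthogonal projector onto $L^\perp$.

We call the list **rigid** if $h_0$ is regular and $M=U(1)\,u(Z)$. In that case $Y=Z$.

For example, $(1,e^{i\theta_1},\dots,e^{i\theta_s})$ is rigid on the $s$-torus, with $h_0=0$. An enlarged list remains rigid if the linear relations determine the new unimodular entries from the old ones, both exactly and to first order.

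### B. Multiplying angles

Let $0<|c|<1$ and $|\Lambda|=1$. Consider the relation

$$
C-\bar cE=\Lambda(B-cA) \tag{4.1}
$$

among four numbers of unit modulus. Given $A$ and $B$, the number $C$ lies on two circles with different centers. The solutions are

$$
\begin{aligned}
&\text{crossed:} && \frac CA=\Lambda\,\frac{B/A-c}{1-\bar cB/A}, && E=\frac{BC}{A};\\
&\text{parallel:} && C=\Lambda B, && E=\frac{\Lambda cA}{\bar c}.
\end{aligned}
$$

They coincide exactly when $\bar cB/A$ is real, and the circles are then tangent. We call this case *degenerate*. At a nondegenerate crossed solution, $C$ and $\bar cE$ are linearly independent over $\mathbb R$. The phase variations of $C$ and $E$ are then determined by those of $A$ and $B$.

We must exclude both the parallel solution and the degeneracy. Fix $0<\rho\le\frac13$, and put

$$
a_0=0,\qquad a_j=\rho\,e^{2\pi ij/3}\ \ (j=1,2,3),\qquad b_j(z)=\frac{z-a_j}{1-\bar a_jz}.
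$$

Each $b_j$ maps the unit circle to itself, and $b_0(z)=z$. For $i\neq j$, the functions $(A,B,C,E)=(1,b_i,b_j,b_ib_j)$ form the crossed solution of Eq. (4.1), with

$$
c=b_i(a_j),\qquad \Lambda=\Lambda_{ij}=\frac{1-\bar a_ia_j}{1-a_i\bar a_j}.
$$

We call this relation *cell* $(i,j)$. It is degenerate exactly when $z$ is an endpoint of the hyperbolic geodesic through $a_i$ and $a_j$ in the unit disc.

We have $\Lambda_{0j}=\Lambda_{j0}=1$ and $\Lambda_{ji}=\bar\Lambda_{ij}$. Also $\Lambda_{12}=\Lambda_{23}=\Lambda_{31}=:\Lambda_*$, which is not real.

For $|z|=1$, write $b_j(z)/z=e^{-2i\beta_j}$, with $\beta_j=\arg(1-\bar a_jz)\in(-\frac\pi2,\frac\pi2)$. We need two facts.

**(a)** The numbers $b_1(z),b_2(z),b_3(z)$ are never all equal. Indeed, the three points $1-\bar a_jz$ are not collinear.

**(b)** For distinct $i,j\in\{1,2,3\}$, the ratios $b_i(z)/z$ and $b_j(z)/z$ cannot both lie in $\{\Lambda_*,\bar\Lambda_*\}$. Indeed,

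$$
\max(|\sin\beta_i|,|\sin\beta_j|)\ge\frac{\rho}{2(1+\rho)}>\frac{\sqrt3}{2}\rho^2\ge\big|\sin\tfrac12\arg\Lambda_*\big| .
$$

**Lemma 2.** *Suppose a rigid list contains the functions $U$ and $Uz$, and let $\ell\ge2$. It remains rigid when we add the $4\ell+5$ functions*

$$
Uz^k\ \ (2\le k\le\ell),\qquad Uz^kb_j(z)\ \ (0\le k\le\ell,\ 1\le j\le3),\qquad Ub_i(z)b_j(z)\ \ (1\le i<j\le3).
$$

*Proof.* Take a unimodular solution of the relations, and divide it by the entry belonging to $U$. Let $B_j$ be the entry that should equal $b_j(z)$, so that $B_0=z$. Put $z_j=b_j^{-1}(B_j)$. If $z_i\ne z_j$, then cell $(i,j)$ is parallel, and $B_j=\Lambda_{ij}B_i$.

Let $S=\{j:z_j\ne z\}$. For $j\in S$, cell $(0,j)$ gives $B_j=z$. If $i,j\in S$ are distinct, then $B_i=B_j$ and $\Lambda_{ij}\neq1$, which forces $z_i=z_j$. There are three cases to exclude.

- If $S=\{1,2,3\}$, then $b_1,b_2,b_3$ agree at one point. This contradicts (a).
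- If $S=\{i,j\}$ and $k$ is the third index, then $\Lambda_{ki}B_k=B_i=B_j=\Lambda_{kj}B_k$. This makes $\Lambda_*$ real.
- If $S=\{k\}$, then $b_i(z)=\Lambda_{ki}z$ for both other indices $i$. This contradicts (b).

Thus $S$ is empty, and $B_j=b_j(z)$ for all $j$.

Next consider first-order variations. At most one cell $(0,k)$ is degenerate, since the three diameters have distinct endpoints. The others fix the variations of the corresponding $B_i$. If $(0,k)$ is degenerate, then $(i,k)$ is not, for $i\ne0,k$: two distinct geodesics through $a_k$ cannot share an endpoint. So the variation of $B_k$ is also fixed. The entries for the products $b_ib_j$, including $zb_j$, then follow linearly from Eq. (4.1).

Finally, suppose the entries for $z^k$ and $z^kb_j$ are fixed, with $k\ge1$. Multiply cell $(j,0)$ by $z^k$. It shows that the entry for $z^{k+1}$ equals either $z^{k+1}$ or $z^kb_j(z)$. By (a), the second alternative cannot hold for all three $j$. At least one of these cells is nondegenerate, so the variation is fixed too. The entries for $z^{k+1}b_j$ again follow linearly. Induction on $k$ completes the proof. ∎

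As $\rho\to0$, each $b_j(z)$ tends to $z$ with all its derivatives. The new entries then become monomials, which will let us control the metric.

### C. One field with any potential

**Theorem 3.** *For every $\ell\ge2$ and $0<\rho\le\frac13$, there is a regular $h_0$ with $N=8\ell+12$ whose field space is a single circle, with angle $\theta$. Every real trigonometric polynomial in $\theta$ of degree at most $\ell^2$ equals $V_h$ for some $h_1$. At fixed $\ell$, the metric is $G_h=c_0\,d\theta^2+O(\rho)$ in every $C^r$ norm, with a constant $c_0>0$.*

*Proof.* Start from $(1,z)$, with $z=e^{i\theta}$. Apply Lemma 2 to the pair $(1,z)$, and then to the pair $(1,z^\ell)$. The resulting list has $2+2(4\ell+5)$ entries. It contains $z^k$ and $z^{k\ell}$ for $0\le k\le\ell$.

Every integer from $0$ to $\ell^2$ has the form $k\ell-k'$, with $0\le k,k'\le\ell$. So each harmonic up to order $\ell^2$ is a product $\bar u_iu_j$, and its coefficient can be set by an entry of $h_1$.

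As $\rho\to0$, we have $u_j=e^{ik_j\theta}+O(\rho)$, with integers $k_j$ that are not all equal. Equation (3.1) gives the stated metric. ∎

The order $N\sim\sqrt d$ for degree $d$ cannot be improved. For a fixed $h_0$, the potentials $V_h$ form a real vector space of dimension at most $N^2$. To contain all trigonometric polynomials of degree $d$, it must satisfy $N^2\ge2d+1$.

Truncating the Fourier series shows that an analytic periodic potential is reproduced with an error exponentially small in $N^2$. Changing the potential requires changing only the weak couplings $h_1$.

### D. Curved field spaces

**Theorem 4.** *Let $X$ be a closed connected manifold with a smooth metric $G$ and a smooth potential $V$. Given $r\in\mathbb N$ and $\eta>0$, there are $N$, a regular $h_0$, a Hermitian $h_1$ and a constant $c_0>0$ such that $Y$ is a finite disjoint union of copies of $X$. On each copy,*

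$$
\|c_0^{-1}G_h-G\|_{C^r}+\|c_0^{-1}V_h-V\|_{C^r}<\eta .
$$

The factor $c_0$ multiplies the action and does not affect the field equations. A compact region of a noncompact field space, such as the hyperbolic plane, is also covered, since it can be extended to a closed manifold.

We use two classical theorems. Every closed Riemannian manifold embeds smoothly and isometrically in some $\mathbb R^s$ [15]. Every closed smooth submanifold of $\mathbb R^s$ can, after $s$ is increased, be approximated in the $C^\infty$ topology by a nonsingular real algebraic set diffeomorphic to it [16].

*Proof.* **Algebraic model.** After rescaling $G$ by a constant, embed $X$ isometrically in the cube $|\theta_i|<\pi/4$. Use the coordinates $\xi_i=\sin2\theta_i$, and approximate $X$ by a nonsingular algebraic set

$$
X'=\{f_1=\dots=f_n=0\}\subset(-1,1)^s .
$$

Here the $f_a$ generate the ideal of $X'$, so its tangent spaces are the common kernels of the $df_a$. The metric $\sum_id\theta_i^2$ on $X'$ is as close as we wish to the rescaled $G$. Choose also a polynomial $f_0(\xi)$ that approximates $V$ on $X'$ in $C^r$.

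On the full torus of angles $\theta$, the equations $f_1=\dots=f_n=0$ define a manifold $Z$ consisting of $4^s$ copies of $X'$. These are related by the isometries $\theta_i\mapsto\theta_i+\pi$ and $\theta_i\mapsto\frac\pi2-\theta_i$, which preserve $f_0$. All of $f_0,\dots,f_n$ are linear combinations of finitely many monomials $e^{2ik\cdot\theta}$, with $k\in\mathbb Z^s$.

**Generating the monomials.** Start from $(1,e^{i\theta_1},\dots,e^{i\theta_s})$. Given monomials with exponents $k$ and $k'$, Lemma 2 with $\ell=2$ adds the monomial with exponent $2k'-k$. This is the reflection of $k$ in $k'$. Reflecting in $0$ and in the unit vector $e_i$, in one order or the other, translates an exponent by $\pm2e_i$. Finitely many steps therefore give a rigid list on the torus that contains all the required monomials, and also each $e^{-i\theta_i}$.

**Making the metric isotropic.** Compose this list with every signed permutation of the angles, and concatenate the results. Each sublist is rigid and contains $1,e^{i\theta_1},\dots,e^{i\theta_s}$. Repeated functions are forced to have equal entries, so the concatenation is rigid.

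As $\rho\to0$, its entries tend to monomials whose exponents, counted with multiplicity, are invariant under signed permutations. The limit of the metric (3.1) is a constant quadratic form with the same invariance. It is therefore a positive multiple of $\sum_id\theta_i^2$.

**Restriction.** Restrict the list to $Z$. All previous linear relations remain valid, and $f_1=\dots=f_n=0$ are now linear relations as well. They force $\theta\in Z$, and their linearizations force variations to be tangent to $Z$. Thus the restricted list is rigid.

Since $u_1=1$, any real multiple of $f_0$ has the form $u^\dagger h_1u$. Choose the multiple to match the constant in the metric, and then take $\rho$ small. ∎

### E. A four-component false vacuum

Particular potentials can be much cheaper than the general construction. Take $N=4$ and

$$
\psi^\dagger h_0\psi=|\psi_1+\rho\psi_2-\psi_3-\psi_4|^2,\qquad 0<\rho<1 .
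$$

Set $\psi_1=1$, $\psi_2=e^{i\theta}$ and $Q=1+\rho e^{i\theta}$. Up to exchange of $\psi_3$ and $\psi_4$, the vacua are

$$
\psi_{3,4}=\tfrac12Q(1\pm iR),\qquad R=\sqrt{4/|Q|^2-1}=\sqrt3-\tfrac{4}{\sqrt3}\rho\cos\theta+O(\rho^2).
$$

The numbers $\psi_3$ and $\psi_4$ are never parallel, so $h_0$ is regular and $Y$ consists of two circles. On the circle displayed,

$$
\operatorname{Im}[\bar\psi_2(\psi_3-\psi_4)]=R\,(\cos\theta+\rho).
$$

Choose

$$
\psi^\dagger h_1\psi=-\operatorname{Re}\bar\psi_1\psi_2+\frac{\sqrt3\,\mu}{4\rho}\Big\{\operatorname{Im}[\bar\psi_2(\psi_3-\psi_4)]-\sqrt3\operatorname{Re}\bar\psi_1\psi_2\Big\}.
$$

Then, on this circle,

$$
V_h=-\cos\theta+\mu\sin^2\theta-\tfrac\mu4+O(\rho),\qquad G_h=\tfrac34d\theta^2+O(\rho).
$$

This is the potential of Ref. [3], obtained with static couplings. For $\mu>\frac12$ and small $\rho$ it has a false vacuum near $\theta=\pi$, to which Proposition 1 applies. The second circle carries a different potential. It is separated from the first by a barrier in $W$ that does not shrink with $\varepsilon$.

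## V. Relativistic regime

### A. Field equations and expansion

We will show that the limiting field $u(t,x)\in M$ has the action

$$
S=\int dt\,d^Dx\,\Big[\frac{|\dot u|^2}{2g}-\frac{|\nabla u|^2}{2}-\kappa\,u^\dagger h_1u\Big]. \tag{5.1}
$$

By the product structure of $M$, this describes a free overall phase together with the theory $(Y,G_h,V_h)$. Every smooth solution on $Y$ lifts to one on $M$: represent it with $u_1=1$, and solve a linear wave equation for the overall phase.

As in earlier analog cosmologies [17], a varying interaction supplies the expansion. For any smooth scale factor $a(t)>0$, take

$$
g=a^{2-2D},\qquad\kappa=a^2 .
$$

Then Eq. (5.1) is the covariant action in the spacetime

$$
ds^2=-a^{4-2D}dt^2+a^2dx^2 .
$$

Every spatially flat Friedmann universe can be written in this form by a choice of time coordinate.

The case $N=2$, $h_0=0$, $\psi^\dagger h_1\psi=-2\operatorname{Re}\bar\psi_1\psi_2$ and $a=1$ gives $\ddot\phi-\nabla^2\phi+4\sin\phi=0$ for the relative phase. This is the sine-Gordon model of Ref. [1].

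For a general solution, write $\dot u=i\omega u$, with $\omega\in\mathcal T_u$, and put $P=-\omega/g$. The Euler–Lagrange equation says that $\dot P+\operatorname{Im}(\bar uKu)$ is orthogonal to $\mathcal T_u$. By Eq. (2.3), the map $\lambda\mapsto\operatorname{Im}(\bar u\lambda)$ sends $L^\perp$ onto $\mathcal T_u^\perp$. Its rank is constant along the solution, so there is a smooth multiplier $\lambda(t,x)\in L^\perp$ with

$$
\dot u=-igPu,\qquad \dot P=\operatorname{Im}[\bar u(2\lambda-Ku)]. \tag{5.2}
$$

### B. Error estimate

We compare a condensate solution $\psi$ with $u$ through

$$
w=\psi-u,\qquad q=p-P,\qquad \delta^2=|w|^2+|\nabla w|^2+|q|^2+|\sigma|^2,\qquad \mathcal D(t)=\int\delta^2\,d^Dx .
$$

**Theorem 5.** *Let $h_0$ be regular, let $g$ and $\kappa$ be smooth and positive on $[0,T]$, and let $u$ be a smooth solution of Eq. (5.2) on this interval. There is a constant $C$, independent of $\varepsilon$ and $\psi$, such that every smooth solution of Eq. (2.2) satisfies*

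$$
\mathcal D(t)\le C\,[\mathcal D(0)+\varepsilon^2],\qquad 0\le t\le T. \tag{5.3}
$$

For $D\le3$, the defocusing cubic equation is globally well posed in $H^1$ and preserves smoothness [18]. Equation (5.3) therefore extends by continuity to all finite-energy data. The densities are allowed to vanish, so vortices are not excluded.

*Proof.* The idea is to correct the relative energy until its derivative contains neither singular terms nor terms linear in the error. Let $\Pi$ be the orthogonal projector onto $L^\perp$. Note that $\sigma\in L^\perp$ and $|\Pi\psi|\le C\varepsilon|\sigma|$. We write $\simeq$ for equality after integration over space, up to $O(\mathcal D+\varepsilon^2)$.

**Extending the velocity.** Let $\chi(\psi)$ be a smooth cutoff, equal to one near $M$ and supported in a tubular neighborhood of $M$. Let $m$ be the point of $M$ nearest to $\psi$. Define the real vector $v(t,x,\psi)$ to be $\chi(\psi)$ times the orthogonal projection of $\omega(t,x)$ onto $\mathcal T_m$. Then $v=\omega$ at $\psi=u$, and $\Pi(v\psi)=0$ for all $\psi\in M$.

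By regularity, suitable components of $(\bar\psi\psi-1,\,h_0\psi)$ are local coordinates transverse to $M$. Hadamard's lemma and a partition of unity therefore give

$$
\Pi(v\psi)=J_1(\psi)\,(\bar\psi\psi-1)+J_2(\psi)\,h_0\psi ,
$$

where $J_1$ and $J_2$ are smooth, compactly supported in $\psi$, and depend smoothly on $(t,x)$.

Along the normal line $\psi=(1+sP/2)u$, with $s$ small, we have $v=\omega$ and $h_0\psi=0$. Differentiating at $s=0$ gives $2J_1(u)P=\Pi(\omega Pu)$. Hence, pointwise,

$$
\frac2\varepsilon\,\Pi(v\psi)=\Pi(\omega Pu)+O(\delta). \tag{5.4}
$$

**The modulated energy.** Put $y=v-\omega$ and $\alpha=\operatorname{Re}[\bar u(2\lambda-Ku)]$. Define

$$
\begin{gathered}
I_1=-\tfrac12\langle w,Kw\rangle+\tfrac g2|q|^2+\varepsilon^{-2}\psi^\dagger h_0\psi,\\
I_2=\langle y,q\rangle,\qquad I_3=\tfrac\varepsilon2\langle\alpha,q\rangle,\qquad I_4=-2\langle\lambda,\psi\rangle,\\
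\mathcal E=C_1\varepsilon^2+\int\big(I_1+I_2+I_3+I_4+C_0|w|^2\big)\,d^Dx .
\end{gathered}
$$

We have $y=O(|w|)$ and $I_4=O(\varepsilon|\sigma|)$. Also $\varepsilon^{-2}\psi^\dagger h_0\psi$ is comparable to $|\sigma|^2$. For large $C_0$ and $C_1$, it follows that $\mathcal E$ is comparable to $\mathcal D+\varepsilon^2$. By Grönwall's inequality, it suffices to show that $\dot{\mathcal E}=O(\mathcal D+\varepsilon^2)$.

Subtracting Eq. (5.2) from Eq. (2.2) gives

$$
\dot w=i\omega w-igq\psi-i\sigma+\tfrac{i\varepsilon}{2}K\psi . \tag{5.5}
$$

Since $\langle w,iq\psi\rangle=\langle w,iqu\rangle$, we obtain $\partial_t|w|^2\simeq0$.

**The first term.** Equations (2.2) and (2.3) give the exact identity

$$
\langle2\sigma/\varepsilon-K\psi,\dot\psi\rangle+g\langle p,\dot p\rangle=0 .
$$

The contributions of $\dot g$ and $\dot\kappa$ are quadratic in the error, so

$$
\dot I_1\simeq\langle Ku,\dot\psi\rangle+\langle Kw,\dot u\rangle+\langle\omega,\dot p\rangle-g\langle q,\dot P\rangle .
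$$

Substituting the equations of motion yields

$$
\dot I_1\simeq\frac2\varepsilon\langle i\omega\psi,\sigma\rangle+\langle iKu,\sigma\rangle-2g\langle iqu,\lambda\rangle . \tag{5.6}
$$

The omitted terms are $-\langle Kw,i\omega w\rangle$, $-g\langle Ku,iqw\rangle$ and $\frac\varepsilon2\langle Ku,iKw\rangle$. Each is negligible after at most one integration by parts.

**The second term.** Regard $y$ as a function of $(t,x,w)$. It vanishes at $w=0$ and has bounded derivatives. Its $w$-derivative $y'$ is supported where $w$ is bounded. Thus $\partial_ty=O(|w|)$ at fixed $w$, and $\nabla(y\psi)=O(\delta)$.

Insert Eq. (5.5) into $\langle y'\dot w,q\rangle$. Every contribution is $O(\delta^2+\varepsilon^2)$ pointwise, except $\frac12\langle y'(i\nabla^2w),\varepsilon q\rangle$. For this one, use

$$
\varepsilon q=2\operatorname{Re}(\bar uw)+\bar ww-\varepsilon P .
$$

On the support of $y'$, the quantity $\varepsilon q$ is bounded, and both it and its gradient are $O(\delta+\varepsilon)$. The gradient of $\varepsilon q\,y'$ is therefore $O(\delta+\varepsilon)$, and integration by parts shows that this contribution is negligible too.

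It remains to evaluate

$$
\langle y,\dot q\rangle=\frac2\varepsilon\langle iy\psi,\sigma\rangle-2\langle iyu,\lambda\rangle-\langle iy\psi,Kw\rangle-\langle iyw,Ku\rangle .
$$

The last two terms are negligible, so

$$
\dot I_2\simeq\frac2\varepsilon\langle iy\psi,\sigma\rangle-2\langle iyu,\lambda\rangle . \tag{5.7}
$$

**The remaining terms.** The same formula for $\dot q$, with $\varepsilon\alpha/2$ in place of $y$, gives

$$
\dot I_3\simeq\langle i\alpha u,\sigma-\varepsilon\lambda\rangle . \tag{5.8}
$$

Since $\dot\lambda\in L^\perp$, we have $\langle\dot\lambda,\psi\rangle=O(\varepsilon|\sigma|)$. Equation (2.2) then gives

$$
\dot I_4\simeq2g\langle ip\psi,\lambda\rangle-2\langle i\lambda,\sigma\rangle-\varepsilon\langle iKu,\lambda\rangle . \tag{5.9}
$$

**Cancellation.** Observe that $gq+y=gp+v$, and that this vector is $O(\delta)$. Replacing $u$ by $\psi$ in its coefficient, we find

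$$
-2\langle i(gq+y)u,\lambda\rangle+2g\langle ip\psi,\lambda\rangle\simeq-2\langle iv\psi,\lambda\rangle .
$$

Adding Eqs. (5.6)–(5.9), and using $\langle i\lambda,\lambda\rangle=0$, gives

$$
\sum_{n=1}^4\dot I_n\simeq\Big\langle i\Big[\frac2\varepsilon v\psi+Ku-2\lambda+\alpha u\Big],\ \sigma-\varepsilon\lambda\Big\rangle . \tag{5.10}
$$

The second factor lies in $L^\perp$ and is $O(\delta+\varepsilon)$. We may therefore apply $\Pi$ to the square bracket.

By Eq. (5.2) and the definition of $\alpha$, we have $2\lambda-Ku=(\alpha+i\dot P)u$. With Eq. (5.4), the projected bracket is

$$
\Pi(\omega Pu-i\dot Pu)+O(\delta)=-i\,\partial_t\Pi(Pu)+O(\delta).
$$

But $\Pi(Pu)=0$ at all times, because $P\in\mathcal T_u$. The projected bracket is thus $O(\delta)$, and the right side of Eq. (5.10) is $O(\delta^2+\varepsilon^2)$. ∎

### C. Preparation and readout

Take $D\le3$ and prepare $\psi=(1+\varepsilon P/2)u$ at $t=0$. The phases encode the initial field, and a small density modulation encodes its velocity. Then $\mathcal D(0)=O(\varepsilon^2)$, so

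$$
\sup_{0\le t\le T}\|\psi-u\|_{H^1}\le C\varepsilon .
$$

This order is sharp whenever $P\not\equiv0$. Indeed, Eq. (5.3) gives

$$
\|\bar\psi\psi-1\|_{L^2}\ge\varepsilon\|P\|_{L^2}-C\varepsilon^2 ,
$$

while Sobolev embedding bounds the left side by $C(\|w\|_{H^1}+\|w\|_{H^1}^2)$.

The coherences $\bar\psi_i\psi_j$ can be measured by pairwise interference, as in Ref. [1]. They converge in $L^2$ to $\bar u_iu_j$, which determine the point of $Y$.

We can now combine the results. Take any smooth solution of Eq. (1.1) with compact field space, on a finite time interval of a spatially flat periodic universe. Smooth solutions of semilinear wave systems depend continuously on their coefficients in $C^r$, for large $r$, by the standard energy estimates [19]. Theorem 4 therefore gives couplings whose field theory has a solution as close to it as desired. Theorem 5 then shows that the condensate follows this solution for small $\varepsilon$. No small-amplitude assumption is made, so rolling inflatons, expanding bubbles and colliding domain walls are all included while they remain smooth.

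## VI. Summary

Linear couplings between identical condensates are sufficient to approximate every scalar field theory of the form (1.1) on a compact field space. The sine-Gordon simulator is the simplest member of this class. All light fields share one light cone, the scale factor can be prescribed, and static false vacua have no dynamical instability.

The results concern the Gross–Pitaevskii equations. They apply to individual truncated Wigner trajectories with small initial error $\mathcal D(0)$. We have not proved convergence of the many-body quantum theory, or calculated quantum corrections to the potential or tunneling rates. The spacetime is prescribed, with no gravitational back-reaction.

The limits are also taken in a definite order: the couplings are chosen first, and $\varepsilon$ is then made small. The constant in Eq. (5.3) depends on the design, and we give no bound on $N$ for a general curved field space. The construction assumes controllable complex couplings and negligible cross-interactions. The four-component example, which needs a single strong constraint, is the natural first case to attempt experimentally.

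## References

1. B. Opanchuk, R. Polkinghorne, O. Fialko, J. Brand and P. D. Drummond, Ann. Phys. (Berlin) **525**, 866 (2013); arXiv:1305.5314.
2. Y. Zhang *et al.*, *Analog simulation of massive relativistic quantum fields in 2+1 dimensions*, arXiv:2603.08840.
3. O. Fialko, B. Opanchuk, A. I. Sidorov, P. D. Drummond and J. Brand, EPL **110**, 56001 (2015).
4. A. C. Jenkins *et al.*, *Generalized cold-atom simulators for vacuum decay*, arXiv:2311.02156.
5. J. Braden, M. C. Johnson, H. V. Peiris and S. Weinfurtner, JHEP **07** (2018) 014; J. Braden *et al.*, JHEP **10** (2019) 174.
6. T. P. Billam, K. Brown and I. G. Moss, *False vacuum decay in an ultracold spin-1 Bose gas*, arXiv:2108.05740.
7. G. Calliari, M. Di Liberto, H. Pichler and T. V. Zache, *Quantum simulating continuum field theories with large-spin lattice models*, arXiv:2412.15325.
8. A. M. Bozkurt, J. Brookman, V. Fatemi and A. R. Akhmerov, SciPost Phys. **15**, 204 (2023).
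9. A. B. Kempe, Proc. London Math. Soc. **7**, 213 (1876).
10. M. Kapovich and J. J. Millson, Topology **41**, 1051 (2002).
11. T. Tao, *On the universality of potential well dynamics*, arXiv:1707.02389.
12. J. Shatah and C. Zeng, Commun. Math. Phys. **262**, 299 (2006).
13. P. Germain and F. Rousset, *Long wave limit for Schrödinger maps*, arXiv:1604.05710; A. de Laire and P. Gravejat, Ann. Inst. H. Poincaré C **35**, 1885 (2018).
14. Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000).
15. J. Nash, Ann. Math. **63**, 20 (1956).
16. J. Nash, Ann. Math. **56**, 405 (1952); A. Tognoli, Ann. Scuola Norm. Sup. Pisa **27**, 167 (1973); J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Ch. 14.
17. C. Barceló, S. Liberati and M. Visser, Phys. Rev. A **68**, 053613 (2003); U. R. Fischer and R. Schützhold, Phys. Rev. A **70**, 063615 (2004).
18. J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).
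19. J. Shatah and M. Struwe, *Geometric Wave Equations* (Courant Lecture Notes 2, 1998).
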